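\documentclass[11pt,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\BR}{{\rm BR}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Cancellation-Proof Bounds on Lepton Flavour Violation in the SUSY Seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simple SUSY seesaw scenarios, the limit on $\mu\to e\gamma$ bounds the heaviest right-handed neutrino mass and puts $\tau\to\mu\gamma$ out of experimental reach. These conclusions rest on special textures, on scans, or on barring cancellations. We determine how far they extend. For normal ordering and at leading-log order, we derive the optimal lower bound on the $\mu\to e\gamma$ amplitude in terms of one angle, $\cos\theta=|R_{33}|/\|R\|$, where $R$ is an arbitrary complex Casas-Ibarra matrix. It holds for all phases and all right-handed mass hierarchies. The bound is positive below a critical angle, and exact cancellations exist above it. The critical angle is $30.8^\circ$ for a massless lightest neutrino and $20^\circ$ for $m_1=1$ meV, and it vanishes at $m_1=9.7$ meV. Below it, $\mu\to e\gamma$ alone bounds both radiative $\tau$ decays, the seesaw scale and the selectron-smuon splitting. For $R=\mathbf 1$ we find a second optimal bound on the ratio of the $\tau$ and $\mu$ rates, valid for either ordering and to all orders in the neutrino Yukawa couplings.
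\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric (SUSY) models with almost identical collider signatures can behave very differently in flavour experiments. This was studied in detail by Calibbi, Hodgkinson, Jones P\'erez, Masiero and Vives~\cite{Calibbi}. For the type-I seesaw they found that $\mu\to e\gamma$ limits the heaviest right-handed (RH) neutrino mass, keeps the selectron and the smuon nearly degenerate, and forces $\BR(\tau\to\mu\gamma)$ to be at most $\mathcal O(10^{-10})$. A $\tau\to\mu\gamma$ signal would then exclude the scenario. These results came from a scan of the spectra accessible at the 7 TeV LHC, with the Casas-Ibarra matrix~\cite{CI} set to $R=\mathbf 1$ and with very hierarchical or almost degenerate RH neutrinos.

Such conclusions cannot hold for every seesaw model, since the three radiative amplitudes are in general independent~\cite{DI}. Textures that cancel $\mu\to e\gamma$ were given in~\cite{CI}. A numerical study with the measured $\theta_{13}$ found that $\BR(\tau\to\mu\gamma)>10^{-9}$ remains possible, for instance with degenerate RH neutrinos and complex $R$~\cite{Goto}.

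Between these extremes, three kinds of results are available. Ratios of rates have been computed in limiting cases~\cite{Hirsch,Hisano09,Calibbi12}, and the dependence on $R$ has been explored in scans~\cite{Deppisch,Antusch}. More general bounds have been derived by assuming that different contributions do not cancel~\cite{MS,IS}. Finally, the measured $\theta_{13}$ gives a true lower limit on $\mu\to e\gamma$ when the flavour structure is fixed by $m_\nu m_\nu^\dagger$, as in the type-II seesaw~\cite{CGR}. The last result is the closest in spirit to ours, but it involves no unknown RH parameters. We are not aware of an optimal bound of this kind for the type-I seesaw.

We therefore address two questions: (i) how far from $R=\mathbf 1$ must one move before some choice of RH masses and phases can cancel $\mu\to e\gamma$? (ii) until that point is reached, how large can the $\tau$ decays, the seesaw scale and the slepton splitting be? The treatment is analytic, and all our numbers are evaluations of the formulae given in the text. We deal only with the seesaw part of Ref.~\cite{Calibbi}.

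Section~\ref{sec:data} collects the experimental input and section~\ref{sec:models} defines the models. The bounds are derived in section~\ref{sec:interplay} and summarised in section~\ref{sec:concl}.

\section{LFV searches and neutrino data: current bounds and prospects}
\label{sec:data}

The strongest limit on radiative lepton flavour violation (LFV) is that of MEG~II, $\BR(\mu\to e\gamma)<1.5\times10^{-13}$ at 90\% CL~\cite{MEG}. The expected final sensitivity is $6\times10^{-14}$~\cite{review}. As in~\cite{Goto}, we take $10^{-9}$ as an optimistic reach for the radiative $\tau$ decays at Belle~II.

For the neutrino parameters we use the NuFit~7.0 best fit for normal ordering (variant ``ATM-IC23'')~\cite{NuFit},
\begin{equation}
\begin{gathered}
s_{12}^2=0.304,\qquad s_{13}^2=0.0224,\qquad s_{23}^2=0.480,\\
\Delta m^2_{21}=74.5~{\rm meV}^2,\qquad \Delta m^2_{31}=2514~{\rm meV}^2,
\end{gathered}
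\label{eq:data}
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The Jarlskog invariant is $J=0.0336\sin\delta$. The fit prefers normal ordering, for which $\delta=\pi$ is allowed. For inverted ordering it gives $209^\circ<\delta<346^\circ$ at $3\sigma$.

Cosmology favours a small lightest mass, although in a model-dependent way. The 95\% limit on $\sum m_\nu$ of Ref.~\cite{DESI} is 59 meV in $\Lambda$CDM, and it relaxes to 166 meV with evolving dark energy. We keep $m_1$ free.\footnote{Strictly, the parameters entering our formulae are those at the seesaw scale. We neglect the running of the angles and mass ratios. A common rescaling of the $m_i$ affects neither the critical angle nor the ratios of rates.}

\section{Models}
\label{sec:models}

\subsection{SUSY seesaw}

We add to the MSSM three RH neutrinos with masses $M_k$, and impose universal soft terms at a scale $M_U$. With the charged leptons and the RH masses diagonal, the neutrino Yukawa matrix is~\cite{CI}
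\begin{equation}
Y_\nu=\frac1{v_u}\,\D_{\sqrt M}\,R\,\D_{\sqrt m}\,U^\dagger,\qquad RR^T=\mathbf 1 ,
\end{equation}
where $U$ is the PMNS matrix, $v_u=\langle H_u\rangle$ and $\D_x={\rm diag}(x_1,x_2,x_3)$. At leading-log order the left-handed slepton mass matrix is $m^2_{\tilde L}=\bar m^2-\kappa P$, with $\kappa=(3m_0^2+A_0^2)/8\pi^2$ and $P=Y_\nu^\dagger\D_{\ln(M_U/M)}Y_\nu$~\cite{BM,Hisano}. Thus
\begin{equation}
v_u^2P=U\D_{\sqrt m}\,S\,\D_{\sqrt m}U^\dagger,\qquad S=R^\dagger\D_wR,\qquad w_k=M_k\ln\frac{M_U}{M_k}.
\label{eq:P}
\end{equation}
We take $M_1\le M_2\le M_3\le M_U/e$, so that $0<w_1\le w_2\le w_3$.

The radiative decays are given by~\cite{Hisano}
\begin{equation}
\frac{\BR(\ell_i\to\ell_j\gamma)}{\BR(\ell_i\to\ell_j\nu\bar\nu)}=\frac{48\pi^3\alpha_{em}}{G_F^2}\,|F_{ij}|^2 ,
\label{eq:BR}
\end{equation}
and $F_{ij}=C_iP_{ij}$ to first order in $P$. The SUSY spectrum enters only through the $C_i$. The ratio $\rho=|C_\tau/C_\mu|^2$ differs from one only through effects of the $\tau$ Yukawa coupling. We display it in the formulae and set $\rho=1$ in the numbers, as in the estimates of~\cite{Calibbi}.

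\subsection{Two scenarios}

{\bf Scenario (a).} The ordering is normal, while $R$, the RH masses and all phases are arbitrary. We measure the departure from $R=\mathbf 1$ by an angle $\theta\in[0,\pi/2]$,
\begin{equation}
\cos\theta=\frac{|R_{33}|}{\|R\|},
\label{eq:theta}
\end{equation}
where $\|\cdot\|$ is the largest singular value. For real $R$, this is the angle between the third row of $R$ and the $\nu_3$ axis. Since $S_{33}\ge w_3|R_{33}|^2$, $\|S\|\le w_3\|R\|^2$ and $\sum_j|R_{3j}|^2\ge|\sum_jR_{3j}^2|=1$, we have
\begin{equation}
S\ge0,\qquad S_{33}\ge\cos^2\theta\,\|S\|,\qquad \|S\|\ge w_3 .
\label{eq:Sprop}
\end{equation}
These are the only properties of $S$ needed for the bounds.

The low-energy data are conveniently expressed through the orthonormal vectors
\begin{equation}
n_0=(c_{12}c_{13},\,s_{12}c_{13},\,s_{13}),\quad n_1=(-s_{12},\,c_{12},\,0),\quad n_2=(-c_{12}s_{13},\,-s_{12}s_{13},\,c_{13}).
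\end{equation}
Up to phases of rows and columns, the rows of $U$ are $n_0$, $\;s_{23}n_2+c_{23}e^{-i\delta}n_1$ and $c_{23}n_2-s_{23}e^{-i\delta}n_1$. The column phases, which include the Majorana phases, can be absorbed into $S$ without affecting Eq.~(\ref{eq:Sprop}). Then
\begin{equation}
v_u^2|P_{\mu e}|=|p_\delta^\dagger S\,q|,\qquad q=\D_{\sqrt m}\,n_0,\qquad p_\delta=\D_{\sqrt m}\,(s_{23}n_2+c_{23}e^{i\delta}n_1).
\end{equation}
We write $p$ for the real vector $p_{\delta=\pi}$. At $\delta=\pi$, the values in Eq.~(\ref{eq:data}) give
\begin{equation}
U=\begin{pmatrix}0.8249&0.5452&0.1497\\ 0.3111&-0.6588&0.6850\\ -0.4720&0.5185&0.7130\end{pmatrix},\qquad q_i=\sqrt{m_i}\,U_{ei},\quad p_i=\sqrt{m_i}\,U_{\mu i}.
\label{eq:Upi}
\end{equation}

We shall use two properties of the data:
\begin{equation}
p\cdot q>0,\qquad p_2q_2+p_3q_3\le\omega\equiv\frac{m_3s_{23}s_{13}}{2c_{13}} .
\label{eq:hyp}
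\end{equation}
For $m_1=0$ both left-hand sides equal $2.04$ meV, while $\omega=2.63$ meV, so the conditions hold. They then hold for every $m_1$. For the first, note that $p\cdot q=(m_3-m_1)|U_{\mu3}U_{e3}|-(m_2-m_1)|U_{\mu2}U_{e2}|$, and that $(m_2-m_1)/(m_3-m_1)$ is largest at $m_1=0$. For the second, $p_2q_2$ is negative and $m_2/m_3$ grows with $m_1$. With the other parameters fixed, both conditions hold over the whole $3\sigma$ range $0.441<s_{23}^2<0.581$.

{\bf Scenario (b).} Here $R=\mathbf 1$, a case also known as form dominance~\cite{CK}. We allow either ordering, any lightest mass, and RH masses in any order. The parameter $\mu$ and the universal soft parameters are real. We use neither the leading-log nor the mass-insertion approximation, but we keep the charged-lepton Yukawa matrix $Y_e$ only to first order.

\section{Interplay of $\mu\to e\gamma$ with $\tau$ decays and colliders}
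\label{sec:interplay}

\subsection{General $R$}

\subsubsection{The optimal lower bound on $\mu\to e\gamma$}
\label{sec:floor}

Define the following function of the light neutrino masses and mixing angles:
\begin{equation}
\Phi(\theta)=p\cdot q-\max\big\{(p\cdot l)(q\cdot l):\ l\in\mathbb R^3,\ |l|=1,\ |l_3|\le\sin\theta\big\}.
\label{eq:Phi}
\end{equation}

{\bf Result (a).} {\it Assume Eq.~(\ref{eq:hyp}). Every model of scenario (a) with $\Phi(\theta)>0$ satisfies}
\begin{equation}
v_u^2\,|P_{\mu e}|\ \ge\ \Phi(\theta)\,\|S\|\ \ge\ \Phi(\theta)\,M_3\ln\frac{M_U}{M_3}.
\label{eq:floor}
\end{equation}
{\it The bound is optimal: over all models whose angle is at most $\theta$, the infimum of $v_u^2|P_{\mu e}|/w_3$ is $\max(\Phi(\theta),0)$. If $\Phi(\theta)<0$, one of these models has $P_{\mu e}=0$.}

\medskip
The proof has four steps. We set
\begin{equation}
B_\delta=\tfrac12(p_\delta q^\dagger+q\,p_\delta^\dagger),\qquad \Pi={\rm diag}(0,0,1),
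\end{equation}
and for $\lambda\ge0$ we call $\nu_\delta(\lambda)$ the largest eigenvalue of $B_\delta-\lambda\Pi$. The matrix $4B_\delta=(p_\delta+q)(p_\delta+q)^\dagger-(p_\delta-q)(p_\delta-q)^\dagger$ has at most one positive and at most one negative eigenvalue. Hence $B_\delta-\lambda\Pi\le B_\delta$ has at most one positive eigenvalue. Moreover $\nu_\delta\ge0$, because $B_\delta$ cannot be negative definite on the 1--2 plane.

{\it Step 1: removing the high-energy parameters.} Let $N=\mathbf 1-S/\|S\|$. By Eq.~(\ref{eq:Sprop}), $0\le N\le\mathbf 1$ and $N_{33}\le\sin^2\theta$. The trace of $N$ times a Hermitian matrix is at most the sum of the positive eigenvalues of that matrix, so
\begin{equation}
\tr(B_\delta N)=\tr[(B_\delta-\lambda\Pi)N]+\lambda N_{33}\le\nu_\delta(\lambda)+\lambda\sin^2\theta .
\end{equation}
Since ${\rm Re}\,p_\delta^\dagger Sq=\tr(B_\delta S)$, for every $\lambda\ge0$ we obtain
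\begin{equation}
\frac{{\rm Re}\,p_\delta^\dagger Sq}{\|S\|}\ \ge\ \tr B_\delta-\nu_\delta(\lambda)-\lambda\sin^2\theta .
\label{eq:step1}
\end{equation}

{\it Step 2: the worst Dirac phase is $\delta=\pi$.} From the definition of $p_\delta$,
\begin{equation}
\tr B_\delta=p\cdot q+\Delta,\qquad \Delta=(m_2-m_1)\,s_{12}c_{12}c_{13}c_{23}\,(1+\cos\delta)\ge0 .
\end{equation}
We show that $\nu_\delta\le\nu_\pi+\Delta$. Let $\chi_\delta(z)=\det(z+\lambda\Pi-B_\delta)$, and for $z>0$ let $g=(m_1/z,\,m_2/z,\,m_3/(z+\lambda))$. Since $B_\delta$ has rank at most two,
\begin{equation}
\frac{\chi_\delta(z)}{z^2(z+\lambda)}=1-{\rm Re}\sum_ig_iU_{\mu i}U_{ei}^*-\frac14\Big(g_2g_3|U_{\tau1}|^2+g_1g_3|U_{\tau2}|^2+g_1g_2|U_{\tau3}|^2\Big).
\end{equation}
Here $U$ is in the phase convention of section~\ref{sec:models}, and we used that each $2\times2$ minor of a unitary $3\times3$ matrix has the modulus of the complementary entry. Relative to $\delta=\pi$, the sum over $i$ increases by $\Delta/z$. The phase enters $|U_{\tau1}|^2$ and $|U_{\tau2}|^2$ through the terms $\mp2s_{12}c_{12}s_{13}s_{23}c_{23}\cos\delta$, so the last bracket decreases by $4\omega\Delta/[z(z+\lambda)]$. Therefore
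\begin{equation}
\chi_\delta(z)=\chi_\pi(z)-\Delta\,z\,(z+\lambda-\omega).
\label{eq:chi}
\end{equation}

Now write $\chi_\pi(z)=(z-\nu_\pi)(z-z_2)(z-z_3)$, where $z_2,z_3\le0$ and $\nu_\pi+z_2+z_3=p\cdot q-\lambda$. The largest eigenvalue is at least the first diagonal entry, $\nu_\pi\ge p_1q_1$, so Eq.~(\ref{eq:hyp}) gives $p\cdot q-\nu_\pi\le\omega$. For any $z>\nu_\pi+\Delta$ we then have
\begin{align}
\chi_\pi(z)&>\Delta\,(z-z_2)(z-z_3)\ \ge\ \Delta\,z\,(z-z_2-z_3)\nonumber\\
&=\Delta\,z\,(z+\lambda+\nu_\pi-p\cdot q)\ \ge\ \Delta\,z\,(z+\lambda-\omega).
\end{align}
By Eq.~(\ref{eq:chi}), $\chi_\delta$ has no root above $\nu_\pi+\Delta$, as claimed. The right-hand side of Eq.~(\ref{eq:step1}) is thus at least $p\cdot q-\nu_\pi(\lambda)-\lambda\sin^2\theta$, for every $\delta$.

{\it Step 3: optimising $\lambda$.} Brickman's theorem~\cite{Brickman} states that the image of the unit sphere of $\mathbb R^n$, $n\ge3$, under a pair of real quadratic forms is convex. The set of points $(x,y)=(l_3^2,\,(p\cdot l)(q\cdot l))$ with $|l|=1$ is therefore convex and compact. The function $y+\lambda(\sin^2\theta-x)$ is affine in $(x,y)$ and in $\lambda$. By the minimax theorem~\cite{Sion}, its maximum over this set and its infimum over $\lambda\ge0$ can be exchanged. This gives
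\begin{equation}
\Phi(\theta)=p\cdot q-\inf_{\lambda\ge0}\big[\nu_\pi(\lambda)+\lambda\sin^2\theta\big].
\label{eq:dual}
\end{equation}
Together with steps 1 and 2 and $\|S\|\ge w_3$, this proves Eq.~(\ref{eq:floor}).

{\it Step 4: optimality.} Take $U$ real with $\delta=\pi$, and let $l$ attain the maximum in Eq.~(\ref{eq:Phi}). Choose a real $R$ whose first row is $l$ and whose third row is parallel to $(0,0,1)-l_3\,l$. Then $\|R\|=1$ and $R_{33}=(1-l_3^2)^{1/2}\ge\cos\theta$. For $M_2=M_3$ we have $S=w_3\mathbf 1-(w_3-w_1)\,ll^T$, so that
\begin{equation}
v_u^2P_{\mu e}=w_1\,p\cdot q+(w_3-w_1)\,\Phi(\theta).
\label{eq:sat}
\end{equation}
This tends to $w_3\Phi(\theta)$ as $M_1\to0$. If $\Phi(\theta)<0$, it vanishes for some $0<w_1<w_3$, because $p\cdot q>0$. This completes the proof.

\subsubsection{The critical angle}

By Eq.~(\ref{eq:dual}), $\Phi$ is a convex, non-increasing function of $\sin^2\theta$. At $\theta=\pi/2$ it equals $(p\cdot q-|p||q|)/2<0$. If $\Phi(0)>0$, it therefore changes sign at a single angle $\theta_c$. This answers question (i): $\mu\to e\gamma$ cannot be cancelled below $\theta_c$, and it can be cancelled as soon as larger angles are allowed.

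For $m_1=0$ the result is elementary. We have $p_1=q_1=0$ and $p_2q_2<0$, so $(p\cdot l)(q\cdot l)$ is a concave quadratic in $l_2$. Its maximum is $l_3^2(p_3q_2-p_2q_3)^2/(4|p_2q_2|)$, reached at $l_2=0.92\,l_3$. This is compatible with $|l|=1$ for $\theta\le47^\circ$. Using $(p_3q_2-p_2q_3)^2=m_2m_3|U_{\tau1}|^2$, with $U$ taken at $\delta=\pi$, we find
\begin{align}
\Phi(\theta)&=m_3|U_{\mu3}U_{e3}|-m_2|U_{\mu2}U_{e2}|-\frac{m_3|U_{\tau1}|^2}{4|U_{\mu2}U_{e2}|}\sin^2\theta\nonumber\\
&=(2.04-7.78\sin^2\theta)~{\rm meV},
\label{eq:m0}
\end{align}
and hence $\theta_c=30.8^\circ$.

For general $m_1$, let $E={\rm diag}(1,1,\sqrt\eta)$ with $0<\eta\le1$. The largest eigenvalue of $EB_\pi E$ is $Z(\eta)=\frac12(Ep\cdot Eq+|Ep||Eq|)$, and
\begin{equation}
\Phi(\theta)=p\cdot q-\inf_{0<\eta\le1}\Big(\cos^2\theta+\frac{\sin^2\theta}{\eta}\Big)Z(\eta).
\label{eq:eta}
\end{equation}
One inequality follows from $(p\cdot l)(q\cdot l)\le Z(\eta)|E^{-1}l|^2$. For the other, take any $\nu>\nu_\pi(\lambda)$ and $\eta=\nu/(\nu+\lambda)$. Then $B_\pi\le\nu E^{-2}$, so $Z(\eta)\le\nu$. The expression under the infimum is thus at most $\nu+\lambda\sin^2\theta$, and Eq.~(\ref{eq:dual}) applies.

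Any single value of $\eta$ in Eq.~(\ref{eq:eta}) gives a valid lower bound on $\Phi$ and on $\theta_c$. Table~\ref{tab:theta} shows the results for near-optimal choices. At $\theta=0$ the infimum is $Z(0)$, and $\Phi(0)$ vanishes at $m_1=9.7$ meV, that is, at $\sum m_\nu=74$ meV.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|c|c||c|}
\hline
$m_1$ [meV]&$\Phi(0)$ [meV]&$\Phi(10^\circ)$ [meV]&$\theta_c$&$\theta_0$&$\BR(\tau\to\ell\gamma)$, $\theta=0$\\
\hline\hline
0&2.04&1.81&$30.8^\circ$&$33.5^\circ$&$<4.1\times10^{-12}$\\
1&1.93&1.13 (0.04)&$20.0^\circ$ (0.08)&$30.4^\circ$&$<4.6\times10^{-12}$\\
2&1.80&0.76 (0.05)&$15.9^\circ$ (0.09)&$27.9^\circ$&$<5.3\times10^{-12}$\\
4&1.46&0.06 (0.07)&$10.4^\circ$ (0.07)&$24.3^\circ$&$<8.1\times10^{-12}$\\
8&0.49&--&$2.7^\circ$ (0.025)&$19.6^\circ$&$<7.2\times10^{-11}$\\
\hline
\end{tabular}
\end{center}
\caption{The function $\Phi$ and the critical angle for the parameters of Eq.~(\ref{eq:data}), with the value of $\eta$ used in brackets. The angle $\theta_0$ locates the texture $(Y_\nu)_{3e}=0$. The last column is the bound of Eq.~(\ref{eq:tau}) on the sum of the two $\tau$ decays, with the MEG~II limit.}
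\label{tab:theta}
\end{table}

It is instructive to compare with the cancellation known from~\cite{CI}, in which the heaviest RH neutrino dominates and $(Y_\nu)_{3e}=0$. For real $R$ this first occurs at $\tan\theta_0=q_3/(q_1^2+q_2^2)^{1/2}$. The table shows that it is not the cancellation closest to $R=\mathbf 1$. The closest one is that of Eq.~(\ref{eq:sat}), with $M_1\ll M_2=M_3$, and for $m_1$ of a few meV it lies at a much smaller angle.

\subsubsection{Radiative $\tau$ decays}

From Eq.~(\ref{eq:P}) we have $0\le v_u^2P\le m_3\|S\|\,\mathbf 1$. The matrix $v_u^2P-\frac12m_3\|S\|\,\mathbf 1$ then has norm at most $\frac12m_3\|S\|$, and so does each of its rows. Hence $v_u^4(|P_{\tau\mu}|^2+|P_{\tau e}|^2)\le\frac14m_3^2\|S\|^2$. The unknown $\|S\|$ cancels against Eq.~(\ref{eq:floor}). Since $\BR(\tau\to\ell\nu\bar\nu)<0.18$ for both leptons, for $\theta<\theta_c$ we obtain
\begin{equation}
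\BR(\tau\to\mu\gamma)+\BR(\tau\to e\gamma)\ \le\ 0.18\,\rho\left(\frac{m_3}{2\Phi(\theta)}\right)^2\BR(\mu\to e\gamma).
\label{eq:tau}
\end{equation}

For $m_1=0$, the MEG~II limit bounds this sum by $1.4\times10^{-11}$ for all $\theta\le20^\circ$, and by $4\times10^{-11}$ for all $\theta\le25^\circ$. A signal at $10^{-9}$ requires $\theta>29.7^\circ$.

Little is lost in Eq.~(\ref{eq:tau}). For $m_1=0$ and $M_1\to0$, the models of step 4 have $v_u^2|P_{\tau\mu}|/w_3=(21.5-19.8\sin^2\theta)$ meV and $v_u^2|P_{\tau e}|/w_3=(7.8-16.4\sin^2\theta)$ meV. They come within a factor $1.2$ of the bound at $\theta=0$, and within a factor $2.3$ for all $\theta<\theta_c$.

\subsubsection{Multiple mass insertions}

Double insertions $P_{\mu\tau}P_{\tau e}$ also contribute to $\mu\to e\gamma$~\cite{IS}, and one may worry that they cancel the term just bounded. Let us neglect the $\tau$ Yukawa effects and the flavour-violating trilinears. The one-loop amplitude is then a matrix function, $F_{ij}=[f(m^2_{\tilde L})]_{ij}$. We assume that, up to an overall constant factor, $f$ is decreasing and convex between the lightest slepton mass squared and $\bar m^2$.

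Off the diagonal we have $F=\varphi(P)$, where $\varphi(x)=f(\bar m^2-\kappa x)-f(\bar m^2)$ is increasing and convex. It follows that $\psi(x)=\varphi(x)/x$ is positive and non-decreasing. Write $P=X^\dagger X$, with $X=S^{1/2}\D_{\sqrt m}U^\dagger/v_u$. Then $\varphi(P)=X^\dagger\psi(XX^\dagger)X$, which again has the form of Eq.~(\ref{eq:P}), with
\begin{equation}
S'=S^{1/2}\psi(XX^\dagger)S^{1/2},\qquad \psi(0)\,\|S\|\le\|S'\|\le\psi(\|P\|)\,\|S\| .
\end{equation}
Let $x_3=(U^\dagger PU)_{33}=m_3S_{33}/v_u^2$. Jensen's inequality gives $(U^\dagger\varphi(P)U)_{33}\ge\varphi(x_3)$, that is, $S'_{33}\ge\psi(x_3)S_{33}$. The bounds on the rates that follow from Eqs.~(\ref{eq:floor}) and~(\ref{eq:tau}) therefore hold to all orders in the insertions, after the replacement
\begin{equation}
\cos^2\theta\ \to\ \frac{\psi(x_3)}{\psi(\|P\|)}\,\cos^2\theta .
\end{equation}

The two arguments of $\psi$ are close. From $\D_m\le m_2\mathbf 1+(m_3-m_2)\Pi$ we get $v_u^2\|P\|\le m_2\|S\|+(m_3-m_2)S_{33}$, and so
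\begin{equation}
x_3\le\|P\|\le x_3\Big(1+\frac{m_2}{m_3}\tan^2\theta\Big).
\end{equation}
There is no loss at $\theta=0$. As an example for $\theta\ne0$, take $f(x)\propto1/x$, which describes sleptons much heavier than the charginos and neutralinos. Then $\sin^2\theta$ is multiplied by at most $1+(m_2/m_3)\,\epsilon/(1-\epsilon)$, where $\epsilon=\kappa\|P\|/\bar m^2$. Even for $\epsilon=0.2$ this is a change of about 5\%.

\subsection{$R=\mathbf 1$ to all orders}

Result (a) gives no information for inverted ordering or for $m_1$ above the critical value. For $R=\mathbf 1$ these cases can be covered by a different argument, provided that $J\neq0$.

\medskip
{\bf Result (b).} {\it In scenario (b), with $J\ne0$,}
\begin{equation}
K_\mu^{-1}|F_{\mu e}|^2\le|F_{\tau\mu}|^2\le K_\mu|F_{\mu e}|^2,\qquad
K_e^{-1}|F_{\mu e}|^2\le|F_{\tau e}|^2\le K_e|F_{\mu e}|^2,
\label{eq:K}
\end{equation}
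{\it where $K_\alpha\ge1$ is given by}
\begin{equation}
\sqrt{K_\alpha}+\frac1{\sqrt{K_\alpha}}=\frac{|U_{\alpha1}U_{\alpha2}U_{\alpha3}|}{|J|}.
\label{eq:Kdef}
\end{equation}
{\it These constants are optimal.}

\medskip
We first fix the form of $F$ by a spurion argument of the kind used in minimal lepton flavour violation~\cite{MLFV}. In the basis $L'=U^\dagger L$, both $Y_\nu$ and the RH mass matrix are real and diagonal. For $Y_e=0$ the lepton sector is then invariant under CP, under $U(3)$ rotations of the charged singlets, and under each of the three sign flips $(L'_k,N_k)\to-(L'_k,N_k)$. The light neutrino mass matrix therefore stays diagonal in this basis. To first order in $Y_e$, the charged-lepton mass matrix and the dipole coefficient are each equal to $Y_e$ times a real diagonal matrix acting on $L'$. In the charged-lepton mass basis this means
\begin{equation}
F=U\,{\rm diag}(F_1,F_2,F_3)\,U^\dagger,\qquad F_k\in\mathbb R .
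\end{equation}
All running, thresholds and loop functions are contained in the three numbers $F_k$.

Let $a_k=U_{ek}U^*_{\mu k}$ and $b_k=U_{\tau k}U^*_{\mu k}$ be the sides of two unitarity triangles. With $x=F_1-F_3$ and $y=F_2-F_3$ we have $F_{e\mu}=xa_1+ya_2$ and $F_{\tau\mu}=xb_1+yb_2$. The squared moduli are real quadratic forms in $(x,y)$, with matrices $G_a$ and $G_b$. Orthogonality of the first two columns of $U$ gives ${\rm Im}\,a_1a_2^*=-{\rm Im}\,b_1b_2^*=\pm J$, so $\det G_a=\det G_b=J^2$. The extreme values of the ratio of the two forms are the eigenvalues of $G_a^{-1}G_b$, which are thus of the form $K_\mu$ and $1/K_\mu$. Their sum is\footnote{Up to normalisation, the first numerator is the expression that appears in the Neuberg-Pedoe inequality for two triangles~\cite{Pedoe}.}
\begin{equation}
K_\mu+\frac1{K_\mu}=\frac{|a_1b_2|^2+|a_2b_1|^2-2\,{\rm Re}(a_1a_2^*)\,{\rm Re}(b_1b_2^*)}{J^2}=\frac{|a_1b_2-a_2b_1|^2}{J^2}-2 .
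\end{equation}
Finally, $|a_1b_2-a_2b_1|=|U_{\mu1}U_{\mu2}|\,|U_{e1}U_{\tau2}-U_{e2}U_{\tau1}|=|U_{\mu1}U_{\mu2}U_{\mu3}|$. This proves the result for $K_\mu$, and exchanging $e$ and $\mu$ gives that for $K_e$. For small couplings $F_k\propto m_kw_k$ up to a common shift. When all $m_k$ are non-zero, the RH masses can therefore realise any ratio $x:y$, which shows that the constants are optimal.

Since $K_\mu\le|U_{\mu1}U_{\mu2}U_{\mu3}|^2/J^2\le1/(27J^2)$, we obtain
\begin{equation}
\BR(\tau\to\mu\gamma)\le\frac{0.174}{27J^2}\,\BR(\mu\to e\gamma)<\frac{8.6\times10^{-13}}{\sin^2\delta}.
\end{equation}
A signal at $10^{-9}$ requires $|\sin\delta|<0.03$. For inverted ordering, the $3\sigma$ range of $\delta$ gives $\BR(\tau\to\mu\gamma)<1.5\times10^{-11}$. The degenerate and single-dominance limits studied in~\cite{Hirsch,Calibbi} correspond to particular values of $x:y$, whereas Eq.~(\ref{eq:K}) covers all of them. Terms of higher order in $Y_e$ are not included. They can matter at large $\tan\beta$, or if the three $F_k$ are nearly equal.

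\subsection{LHC observables and the seesaw scale}

We return to scenario (a) with $\theta<\theta_c$. Once the SUSY spectrum is known, $\mu\to e\gamma$ limits the insertion $|(\delta^e_{LL})_{12}|=\kappa|P_{\mu e}|/\bar m^2$. Eq.~(\ref{eq:floor}) turns this into a bound on the heaviest RH neutrino. It also bounds the selectron-smuon splitting induced by the seesaw, because each eigenvalue of $m^2_{\tilde L}$ is lowered by an amount between zero and $\kappa\|P\|\le\kappa m_3\|S\|/v_u^2$. We find
\begin{equation}
M_3\ln\frac{M_U}{M_3}\le\frac{\bar m^2v_u^2}{\kappa\,\Phi(\theta)}\,|(\delta^e_{LL})_{12}|,\qquad
\frac{|m^2_{\tilde e_L}-m^2_{\tilde\mu_L}|}{\bar m^2}\le\frac{m_3}{\Phi(\theta)}\,|(\delta^e_{LL})_{12}| .
\label{eq:LHC}
\end{equation}

To illustrate their size, we use the estimate $|F_{\mu e}|\simeq\alpha_2\tan\beta\,|(\delta^e_{LL})_{12}|/(60\pi\tilde m^2)$ for a common SUSY mass $\tilde m$~\cite{Hisano09,Calibbi}. For $\tilde m=1$ TeV and $\tan\beta=10$, MEG~II gives $|(\delta^e_{LL})_{12}|\lesssim8\times10^{-4}$. Take also $3m_0^2+A_0^2=3\bar m^2$, $M_U=2\times10^{16}$ GeV, $m_1=0$ and $\theta=0$. Then $M_3\lesssim5\times10^{13}$ GeV, and the slepton masses differ by at most about 1\%. For any $\theta\le20^\circ$, the right-hand sides of Eq.~(\ref{eq:LHC}) grow by less than a factor of two.

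\section{Conclusions}
\label{sec:concl}

We have determined how far from $R=\mathbf 1$ the seesaw conclusions of Ref.~\cite{Calibbi} survive when cancellations are allowed. Our results are the following.
\begin{itemize}
\item For normal ordering and at leading-log order, the $\mu\to e\gamma$ amplitude obeys the optimal lower bound of Eq.~(\ref{eq:floor}). The six parameters of $R$ enter through one angle, and the phases and the two lighter RH masses do not enter.
\item The amplitude cannot be cancelled below a critical angle, and it can be cancelled above it. This angle is $30.8^\circ$ for $m_1=0$ and shrinks to zero at $m_1=9.7$ meV.
\item Below the critical angle, $\mu\to e\gamma$ bounds both radiative $\tau$ decays, the heaviest RH mass and the selectron-smuon splitting. For $m_1=0$, $\theta\le25^\circ$ and $\rho=1$, the $\tau$ decays are below $4\times10^{-11}$. For convex loop functions, the bounds on the rates extend to multiple mass insertions.
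\item For $R=\mathbf 1$, and to first order in the charged-lepton Yukawas, the ratios of the three rates obey the optimal bounds of Eq.~(\ref{eq:K}). These hold for any neutrino masses and to all orders in $Y_\nu$.
\end{itemize}

If the light neutrinos have a normal hierarchical spectrum, a radiative $\tau$ decay at Belle~II would thus exclude, at this order, an explicit open region of the full seesaw parameter space, however its parameters are tuned.

\end{document}
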